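\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{\bf\Large A short proof for the semi-inducibility of the blue--blue--red path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_3$ be the path whose three edges are colored blue, blue and red in this
order. Deng proved the conjecture of Bodn\'ar and Pikhurko that a clique
together with a disjoint regular graph asymptotically maximizes the number of
semi-induced copies of $H_3$. We give a short, self-contained proof of this
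theorem. We truncate the degrees at a fixed level, and then apply a
one-variable inequality and the Cauchy--Schwarz inequality. The argument works
directly in every finite graph, and it also gives stability.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The study of the largest possible density of a given induced subgraph goes back
to Pippenger and Golumbic~\cite{PG}. Basit, Granet, Horsley, K\"undgen and
Staden~\cite{Basit} proposed a more general question, called semi-inducibility,
in which only some adjacencies are specified. Let $H$ be an $h$-vertex graph
with red and blue edges, and let $G$ be an $n$-vertex graph. We denote by
$N(H,G)$ the number of injections $V(H)\to V(G)$ that take red edges to edges
and blue edges to non-edges, and we set
\[
 p(H,G)\coloneqq\frac{N(H,G)}{n^h},\qquad
 I(H)\coloneqq\lim_{n\to\infty}\max_{|V(G)|=n}p(H,G).
\]

Alternating walks and colored four-cycles are among the cases solved
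in~\cite{Basit}. The variant in which $G$ has a given edge density was studied
by Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{Balogh} and by Deng and
Hou~\cite{DH}. Bodn\'ar and Pikhurko~\cite{BP}, partly using the flag algebras
of Razborov~\cite{Razborov}, completed the list of values $I(H)$ for
non-complete four-vertex graphs $H$ with one exception, up to exchanging the
colors. The exception is the path $H_3=v_0v_1v_2v_3$ with blue edges
$v_0v_1,v_1v_2$ and red edge $v_2v_3$. They showed that
\[
 0.150083407\ldots\le I(H_3)\le0.150083409\ldots
\]
and conjectured that the lower bound is exact~\cite[Conjecture~1.1]{BP}.

Their construction consists of a clique on about $an$ vertices and, disjoint
from it, a graph on the other vertices with all degrees close to $xn$. With
$\psi(t)\coloneqq t^2(1-t)$, its $H_3$-density tends to
\begin{equation}\label{eq:F}
 F(a,x)\coloneqq b(1-b)-a\psi(a)-(1-a)\psi(x),
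 \qquad\text{where } b=a^2+(1-a)x.
\end{equation}
The polynomial $C(t)\coloneqq32t^3-40t^2+13t-1$ has exactly one zero $x_*$ in
$(0,1/4)$. Define
\begin{equation}\label{eq:star}
 a_*\coloneqq\frac{4x_*^2-7x_*+2}{3-8x_*},\qquad
 \lambda_*\coloneqq\frac{x_*}{1-a_*},\qquad
 p_*\coloneqq F(a_*,x_*).
\end{equation}
The conjecture was settled by Deng, and our purpose is to reprove that result.

\begin{theorem}[Deng~{\cite[Theorem~1.1]{Deng}}]\label{thm:main}
We have $I(H_3)=p_*$. This value is the limit of $p(H_3,G_n)$ for a sequence
$G_n=K_{(a_*+o(1))n}\sqcup R_n$ in which $R_n$ has $(1-a_*+o(1))n$ vertices,
all of degree $(x_*+o(1))n=(\lambda_*+o(1))|V(R_n)|$.
\end{theorem}

The only earlier proof that we know is the one in~\cite{Deng}. It selects a
particular extremal graphon and finds its structure through quotients, first
and second variations, and several multivariate polynomial estimates. It also
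requires the global maximization of $F$. We use none of these steps. Instead,
we bound $p(H_3,G)$ for an arbitrary graph $G$ by a function of its degree
sequence, and show that this function never exceeds $p_*$. The nonnegative
terms left over describe all asymptotically extremal sequences, which gives the
following supplement to~\cite{Deng}.

\begin{corollary}\label{cor:stability}
Suppose that $|V(G_n)|=n$ and $p(H_3,G_n)\to p_*$. Then there are sets
$A_n\subseteq V(G_n)$ of size $(a_*+o(1))n$ such that $A_n$ spans $o(n^2)$
non-edges, $o(n^2)$ edges leave $A_n$, and all but $o(n)$ vertices outside
$A_n$ have degree $(x_*+o(1))n$.
\end{corollary}

From~\cite{Deng} we take the degree identity (Lemma~\ref{lem:identity}), the two
equations for $(a_*,x_*)$ in Lemma~\ref{lem:parameters}, and the circulant
realization of the construction. All three are proved again below. That
truncation does not increase a Dirichlet energy is classical; see Beurling and
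Deny~\cite{BD}. Subtracting a tangent line is a standard device, as is the use,
familiar from flag algebras, of squares that vanish on the expected extremal
example. Our contribution is to apply truncation to the degree identity, and to
choose the level so that the one-variable inequality of
Lemma~\ref{lem:pointwise} finishes the proof.

Section~\ref{sec:preliminary} contains the degree identity and the facts we need
about the constants. The two main inequalities are proved in
Section~\ref{sec:bounds}. In Section~\ref{sec:main} we combine them to obtain
Theorem~\ref{thm:main}, and then deduce Corollary~\ref{cor:stability}.

\section{Preliminary}\label{sec:preliminary}

Let $G$ be a graph with $n$ vertices and adjacency matrix $W$. The symbol $\E$
denotes the average over independent uniform choices of all vertices that
appear in an expression. For $v\in V(G)$ and $y\in\mathbb R^{V(G)}$, put
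\[
 d_v\coloneqq\frac{\deg(v)}n,\qquad \beta\coloneqq\E\,d_v,\qquad
 \Ecal(y)\coloneqq\frac12\E\bigl[W_{uv}(y_u-y_v)^2\bigr].
\]
Expanding the square shows that
\begin{equation}\label{eq:energy}
 \Ecal(y)=\E[d_vy_v^2]-\E[W_{uv}y_uy_v].
\end{equation}
We work with
$\Phi(G)\coloneqq\E[(1-W_{v_0v_1})(1-W_{v_1v_2})W_{v_2v_3}]$.
The tuples of distinct vertices contribute exactly $p(H_3,G)$ to this average,
and the other tuples have total probability at most $6/n$. Therefore
\begin{equation}\label{eq:injective}
 \Phi(G)-\frac6n\le p(H_3,G)\le\Phi(G).
\end{equation}

\begin{lemma}[Deng~{\cite[Lemma~2.4]{Deng}}]\label{lem:identity}
Every graph $G$ satisfies $\Phi(G)=\beta(1-\beta)-\E\,\psi(d_v)-\Ecal(d)$.
\end{lemma}

\begin{proof}
Averaging first over the two ends of the path, we get
\[
 \Phi(G)=\E\bigl[(1-d_u)(1-W_{uv})d_v\bigr]
 =\beta(1-\beta)-\E\,d_v^2+\E[W_{uv}d_ud_v].
\]
By \eqref{eq:energy}, the last term equals $\E\,d_v^3-\Ecal(d)$.
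\end{proof}

From now on, $a$, $x$ and $b$ are the fixed numbers
\[
 a\coloneqq a_*,\qquad x\coloneqq x_*,\qquad
 b\coloneqq a^2+(1-a)x=x+a(a-x).
\]

\begin{lemma}\label{lem:parameters}
We have $0.112<x<0.113$ and $0.601<a<0.602$. Moreover,
\begin{align}
 \psi'(x)&=1-2b,\label{eq:crit1}\\
 a(3a+3x-2)&=(a-x)(1-2x-a).\label{eq:crit2}
\end{align}
\end{lemma}

\begin{proof}
The signs of the cubic $C$ at $0.112$, $0.113$, $1/4$, $1/2$, $1$ are
$-,+,+,-,+$. So it has exactly one zero below $1/4$, and this zero lies in
$(0.112,0.113)$. By \eqref{eq:star},
\[
 a=\frac{11}{16}-\frac x2-\frac1{16(3-8x)}.
\]
As a function of $x\in[0.112,0.113]$, the right side decreases from
$0.6017\ldots$ to $0.6011\ldots$, which gives the bounds on $a$.

The differences between the two sides of \eqref{eq:crit1} and of
\eqref{eq:crit2} are
\[
 C_1=2a^2-2ax-3x^2+4x-1,\qquad C_2=4a^2+4ax-3a-2x^2+x.
\]
Inserting the value of $a$ from \eqref{eq:star}, we find
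\begin{align*}
 (3-8x)^2C_1&=-96x^4+152x^3-79x^2+16x-1=(1-3x)C(x)=0,\\
 C_2-2C_1&=4x^2-7x+2-(3-8x)a=0.\qedhere
\end{align*}
\end{proof}

The proof uses three further constants, of which $c$ will be the truncation
level:
\begin{equation}\label{eq:constants}
 k\coloneqq\sqrt{(a-x)(3a+3x-2)},\qquad
 c\coloneqq a-k,\qquad
 \theta\coloneqq\frac{k}{a-x}.
\end{equation}
Lemma~\ref{lem:parameters} gives $0.488<a-x<0.490$ and $0.139<3a+3x-2<0.145$.
Hence $k^2>0.488\cdot0.139>0.26^2$ and $139/490<\theta^2<145/488$, so that
\begin{equation}\label{eq:numerics}
 x<c<0.342,\qquad \theta>0.53,\qquad \theta^2<0.3.
\end{equation}

\section{Proof of the degree bounds}\label{sec:bounds}

Let $f(t)\coloneqq\max\{t-c,0\}$. For a graph $G$, write
\[
 s\coloneqq\E f(d_v),\qquad
 M\coloneqq\E\bigl[(1-W_{uv})f(d_u)f(d_v)\bigr]\ge0.
\]
Once $M$ is discarded, the following bound depends only on the degree sequence.

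\begin{lemma}\label{lem:truncation}
Every graph $G$ satisfies
\[
 \Phi(G)+M\le\beta(1-\beta)+s^2-\E\bigl[\psi(d_v)+d_vf(d_v)^2\bigr].
\]
\end{lemma}

\begin{proof}
Since $|f(d_u)-f(d_v)|\le|d_u-d_v|$, we have $\Ecal(d)\ge\Ecal(f\circ d)$. By
\eqref{eq:energy},
\[
 \Ecal(f\circ d)=\E[d_vf(d_v)^2]-s^2+M.
\]
Now apply Lemma~\ref{lem:identity}.
\end{proof}

We next subtract from $\psi(t)+tf(t)^2$ a linear combination of $1$, $t$ and
$f(t)$. The level $c$ was chosen so that the remainder $q$ has double zeros at
both degrees $x$ and $a$ of the construction. We compare $q$ with the square of
another such combination $g$, which vanishes at $x$ and $a$. Define
\begin{align}
 q(t)&\coloneqq\psi(t)+tf(t)^2-\psi(x)-\psi'(x)(t-x)-2akf(t),\label{eq:q}\\
 g(t)&\coloneqq f(t)-\theta(t-x).\notag
\end{align}
Also let $\rho(t)\coloneqq t-x$ for $t\le c$, and $\rho(t)\coloneqq t-a$ for
$t>c$. The terms involving $M$ and $\rho$ are needed only for
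Corollary~\ref{cor:stability}.

\begin{lemma}\label{lem:pointwise}
We have $q(a)=0$, and for all $t\in[0,1]$,
\[
 q(t)-\frac{g(t)^2}{1-\theta^2}\ge\frac{\rho(t)^2}{300}.
\]
\end{lemma}

\begin{proof}
The Taylor expansion of the cubic $\psi$ at $x$ gives
\begin{equation}\label{eq:taylor}
 \psi(t)-\psi(x)-\psi'(x)(t-x)=(1-2x-t)(t-x)^2.
\end{equation}
For $t\le c$ we have $f(t)=0$, so $q(t)=(1-2x-t)\rho(t)^2$ and
$g(t)=-\theta\rho(t)$. The inequality follows because, by \eqref{eq:numerics},
\[
 1-2x-t-\frac{\theta^2}{1-\theta^2}>0.432-\frac37>\frac1{300}.
\]

For $t>c$ we have $\psi(t)+tf(t)^2=(1-2c)t^2+c^2t$. Thus on this range $q$ is a
quadratic polynomial with leading coefficient $1-2c$. Since $f(a)=k$, equations
\eqref{eq:taylor}, \eqref{eq:constants} and \eqref{eq:crit2} give
\begin{align*}
 q(a)&=(1-2x-a)(a-x)^2-ak^2=0,\\
 q'(a)&=\psi'(a)-\psi'(x)+k^2=(a-x)(2-3a-3x)+k^2=0.
\end{align*}
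Hence $q(t)=(1-2c)\rho(t)^2$. On the same range $g$ is affine with slope
$1-\theta$, and $g(a)=k-\theta(a-x)=0$. So $g(t)=(1-\theta)\rho(t)$, and it
remains to note that, by \eqref{eq:numerics},
\[
 1-2c-\frac{1-\theta}{1+\theta}>0.316-\frac{47}{153}>\frac1{300}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Let $G$ be any graph, and put $\delta\coloneqq\beta-b$ and
$\sigma\coloneqq s-ak$. Lemma~\ref{lem:truncation}, together with \eqref{eq:q}
and \eqref{eq:crit1}, gives
\begin{align*}
 \Phi(G)+M
 &\le\beta(1-\beta)-\psi(x)-(1-2b)(\beta-x)+s^2-2aks-\E\,q(d_v)\\
 &=\bigl[b(1-b)-\psi(x)-(1-2b)(b-x)-a^2k^2\bigr]
   +\sigma^2-\delta^2-\E\,q(d_v).
\end{align*}
The equation $q(a)=0$ says that $(1-2b)(a-x)+ak^2=\psi(a)-\psi(x)$. Multiplying
it by $a$ and using $a(a-x)=b-x$, we see that the square bracket equals
\[
 b(1-b)-\psi(x)-a\bigl(\psi(a)-\psi(x)\bigr)=F(a,x)=p_*.
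\]
Thus
\begin{equation}\label{eq:centered}
 \Phi(G)+M\le p_*+\sigma^2-\delta^2-\E\,q(d_v).
\end{equation}

Since $\theta(b-x)=ak$, we have
$\E\,g(d_v)=s-\theta(\beta-x)=\sigma-\theta\delta$. The Cauchy--Schwarz
inequality therefore yields
\[
 \sigma^2-\delta^2
 =\frac{(\sigma-\theta\delta)^2-(\delta-\theta\sigma)^2}{1-\theta^2}
 \le\frac{\E[g(d_v)^2]}{1-\theta^2}-(\delta-\theta\sigma)^2.
\]
We insert this in \eqref{eq:centered} and apply Lemma~\ref{lem:pointwise} to
each $d_v$. The result is
\begin{equation}\label{eq:final}
 p_*-\Phi(G)\ge M+(\delta-\theta\sigma)^2+\frac1{300}\E[\rho(d_v)^2]\ge0.
\end{equation}
By \eqref{eq:injective}, every graph $G$ satisfies $p(H_3,G)\le p_*$.

For the lower bound, let $m\coloneqq n-\lfloor an\rfloor$ and
$r\coloneqq\lfloor xn/2\rfloor$. As $x<1-a$, we have $2r<m$. Let $R_n$ be the
graph on $\mathbb Z/m\mathbb Z$ in which two residues are adjacent when their
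difference is one of $\pm1,\dots,\pm r$. It is regular of degree
$2r=(x+o(1))n=(\lambda_*+o(1))m$. In
$G_n\coloneqq K_{\lfloor an\rfloor}\sqcup R_n$, adjacent vertices have the same
degree, so $\Ecal(d)=0$. Furthermore, $\beta=b+O(1/n)$ and
$\E\,\psi(d_v)=a\psi(a)+(1-a)\psi(x)+O(1/n)$. Lemma~\ref{lem:identity} and
\eqref{eq:injective} now give
\[
 p(H_3,G_n)=F(a,x)+O(1/n)=p_*+O(1/n).
\]
Hence the limit defining $I(H_3)$ exists, equals $p_*$, and is attained by
$(G_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
Apply the notation above to $G_n$. Put $A=A_n\coloneqq\{v:d_v>c\}$ and
$\alpha\coloneqq|A|/n$. By \eqref{eq:injective} and \eqref{eq:final}, each of
$M$, $\delta-\theta\sigma$ and $\E[\rho(d_v)^2]$ tends to $0$. In particular,
$\E|\rho(d_v)|\to0$, which proves the assertion about the degrees outside $A$.

The proof of Lemma~\ref{lem:pointwise} shows that $|g|\le|\rho|$. Hence
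$\sigma-\theta\delta=\E\,g(d_v)\to0$. Since also $\delta-\theta\sigma\to0$ and
$\theta^2\ne1$, we get $\delta\to0$. But
$\delta=(\alpha-a)(a-x)+\E\,\rho(d_v)$, so $\alpha\to a$.

Next, $|f(d_v)-k\one_A(v)|\le|\rho(d_v)|$ for every $v$, and therefore
\[
 k^2\,\E\bigl[(1-W_{uv})\one_A(u)\one_A(v)\bigr]=M+o(1)=o(1).
\]
Thus $A$ spans $o(n^2)$ non-edges. The degrees of the vertices of $A$ add up to
$(\alpha a+o(1))n^2=|A|^2+o(n^2)$. The edges inside $A$ contribute
$|A|^2-o(n^2)$ to this sum, so only $o(n^2)$ edges leave $A$.
\end{proof}

\section{Declaration on the use of AI}

This note, including its proof, was produced by an AI system. The argument does
not rely on any computer calculation.

\end{document}
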